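# Second-order equivalence of underreported endemic-epidemic models with general serial intervals

Claude

*Autonomous unpublished manuscript*

## Abstract

Endemic-epidemic models can be fitted to underreported counts by passing to a better reported model with the same mean and autocovariances. Bracher and Held showed that such a model exists when the serial interval is geometric. We treat arbitrary serial intervals. With transmission weights $\beta_d$, an equivalent model exists at every higher reporting probability if $\beta_d\ge\sum_j\beta_j\beta_{j+d}$ for all $d$. This covers all non-increasing serial interval distributions, and a more general version covers all INGARCH(2, 2) models. For finitely many lags the condition is also necessary, both for preserving the model order and for matching time-varying reporting probabilities. With constant reporting and unrestricted order, existence can still fail from three lags on, and no finite system of polynomial inequalities characterises it. However, every model of finite order has an equivalent once underreporting is strong enough. We also extend the sharp threshold for temporal aggregation of first-order models to any number of steps, and show that transmission between regions rules out equivalence in the first-order multivariate model.

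## 1 Introduction

Surveillance systems record only part of the infections in a population. Missed cases weaken the dependence between successive counts, and this distorts the reproductive numbers obtained from time series models. A widely used class of such models is the endemic-epidemic (EE) class (Held et al., 2005). Its univariate stationary members are the negative binomial INGARCH processes (Ferland et al., 2006; Zhu, 2011).

Bracher and Held (2021) considered a binomially thinned INGARCH(1, 1) process with reporting probability $\pi$. They showed that for each $\pi_Y\in(\pi,1]$ another process from this class, thinned with probability $\pi_Y$, has the same first two moments. Their approximate likelihood rests on this result, which requires a geometric serial interval. Bracher (2019) obtained a related equivalence for INAR models with geometric lags. Other serial interval distributions are used in applications (Bracher and Held, 2022), but later work on thinned count autoregressions has turned to approximate Bayesian and sampling methods (Slater and Bebeziqi, 2025; Fingold and Slater, 2026). Slater and Bebeziqi remark that it is unclear how moment matching would extend to richer models. In continuous time, Bonnet et al. (2024) study spectral identifiability of noisy Hawkes processes, mainly for exponential kernels. They find that interaction between two components can restore identifiability.

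It is classical that an ARMA process plus white noise is again ARMA (Granger and Morris, 1976; Staudenmayer and Buonaccorsi, 2005). For counts the difficulty lies in the signs, as the new coefficients define a model only if the conditional mean stays positive. Our main contribution is an explicit condition under which the result of Bracher and Held holds at any finite or infinite order (Theorem 1). We prove that it is necessary in two natural senses (Theorems 1 and 2), and that the problem with constant reporting and unrestricted order has no finite polynomial criterion (Theorem 3). For finite order and strong underreporting the condition is not needed (Theorem 4).

The condition is a symmetric lattice version of Vigon's (2002) notion of friendship between subordinators; see also Döring et al. (2023). The observation that monotone weights suffice is the analogue of his philanthropy theorem. We also use the ladder height identity for random walks (Feller, 1971) and standard facts on inverse M-matrices (Dellacherie et al., 2014).

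Section 2 introduces the model and states the equivalence results. Section 3 gives consequences for inference, and Section 4 discusses limitations. All proofs are in the appendices.

## 2 Methodology

### 2.1 Model definition

An *EE model* is a stationary process $\{X_t\}$ with finite variance such that

$$
X_t\mid \mathbf X_{<t}\sim \text{NegBin}(\lambda_t,\psi),\qquad 
\lambda_t=\nu+\sum_{d\ge1}\phi_dX_{t-d}+\sum_{d\ge1}\kappa_d\lambda_{t-d}. \tag{1}
$$

The conditional variance is $\lambda_t+\psi\lambda_t^2$ with $\psi\ge0$, where $\psi=0$ is the Poisson case. We require $\nu>0$, $\phi_d,\kappa_d\ge0$ and $\sum_d\xi_d<1$, where $\xi_d=\phi_d+\kappa_d$. We exclude the trivial case in which all $\phi_d$ vanish. The *order* is the supremum of the lags with $\xi_d>0$. The model of Bracher and Held (2021) has order one.

The reported counts arise by conditionally independent thinning,

$$
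\tilde X_t\mid X_t\sim\text{Bin}(X_t,\pi),\qquad 0<\pi\le1 .
$$

An EE model $\{Y_t\}$ is an *equivalent model at* $\pi_Y$ if its thinning with probability $\pi_Y$ has the same mean and autocovariance function as $\{\tilde X_t\}$.

### 2.2 Reproductive number and friendly weights

We identify a real sequence with its generating function, so that $\phi=\sum_d\phi_dz^d$. The inequality $a\ge0$ is meant coefficientwise. We put $\bar a(z)=a(1/z)$ and $|a|^2=a\bar a$.

Solving (1) for $\lambda_t$ gives the renewal form

$$
\lambda_t=\frac{\nu}{1-\kappa(1)}+\sum_{d\ge1}\beta_dX_{t-d},\qquad \beta=\frac{\phi}{1-\kappa}. \tag{2}
$$

We call the $\beta_d$ *transmission weights*. The effective reproductive number is $R=\beta(1)<1$, and the serial interval distribution is $\beta/R$. By (2), every model can be written with $\kappa=0$, possibly at the cost of infinite order.

For a summable sequence $a=(a_d)_{d\ge1}$ define $m(a)=\sum_{d\ge1}m_d(a)z^d$ by

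$$
m_d(a)=a_d-\sum_{j\ge1}a_ja_{j+d},\qquad\text{so that}\qquad |1-a|^2=1+\sum_d a_d^2-m(a)-\overline{m(a)} . \tag{3}
$$

**Definition.** A sequence $a\ge0$ with $a(1)<1$ is *friendly* if $m_d(a)\ge0$ for all $d\ge1$.

Non-increasing sequences are friendly, since $\sum_ja_ja_{j+d}\le a_d\,a(1)$. So are all sequences supported on $\{1,2\}$, for which $m_1=a_1(1-a_2)$ and $m_2=a_2$.

### 2.3 Marginal moments and their factorisation

Let $\mu$, $\sigma^2$ and $\gamma_k$ be the mean, variance and autocovariances of $\{X_t\}$. The innovations $\epsilon_t=X_t-\lambda_t$ are uncorrelated, with variance $v=\mu+\psi E\lambda_t^2\ge\mu$. Hence

$$
f(z):=\sum_{k\in\mathbb Z}\gamma_kz^k=\frac{v}{|1-\beta|^2}=v\,\frac{|1-\kappa|^2}{|1-\xi|^2}.
$$

Thinning changes the mean to $\pi\mu$ and $f$ to $\pi^2f+\pi(1-\pi)\mu$. Thus $\{Y_t\}$ is an equivalent model at $\pi_Y$ exactly when

$$
\mu_Y=\varrho\mu,\qquad f_Y=\varrho^2(f+c),\qquad\text{where}\quad \varrho=\frac{\pi}{\pi_Y},\quad c=\mu\Big(\frac1\varrho-1\Big). \tag{4}
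$$

Let $\mathcal W$ be the Banach algebra of absolutely summable two-sided sequences. Write $[a]_+$ for the part of $a$ with strictly positive powers and $[a]_{\le0}=a-[a]_+$. If $f+c$ is positive on the unit circle, the Wiener–Lévy theorem gives $\log(f+c)\in\mathcal W$, and this logarithm depends smoothly on $c$. Denote its constant term by $\log v_c$. With the superscript $c$ serving as an index, define

$$
1-\beta^c=\exp\{-[\log(f+c)]_+\},\qquad\text{so that}\qquad f+c=\frac{v_c}{|1-\beta^c|^2}. \tag{5}
$$

Taking logarithms shows that any factorisation $f+c=v'/|1-b|^2$ with transmission weights $b$ coincides with (5). In particular $\beta^0=\beta$ and $v_0=v$. Note also that $\beta^c(1)<1$. Since $\partial_c\log(f+c)=|1-\beta^c|^2/v_c$, equation (3) yields

$$
\partial_cv_c=1+\sum_d(\beta^c_d)^2,\qquad v_c\,\partial_c\beta^c=-(1-\beta^c)\,m(\beta^c). \tag{6}
$$

**Proposition 1.** *Let $\pi_Y\ge\pi$. An equivalent model at $\pi_Y$ exists if and only if $\beta^c\ge0$. It then has mean $\varrho\mu$, transmission weights $\beta^c$ and overdispersion*

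$$
\psi_Y=\frac{v_c-c-\mu}{\mu^2+\sigma^2+c-v_c}. \tag{7}
$$

The proof is in Appendix A. As for GARCH models (Nelson and Cao, 1992), the transmission weights can be non-negative even if their shortest recursion has a negative coefficient. Proposition 1 allows for this, as it does not restrict the order of $\{Y_t\}$.

### 2.4 Second-order equivalent models

To retain the recursive form (1), set

$$
1-\kappa^c=\frac{1-\xi}{1-\beta^c},\qquad \phi^c=\xi-\kappa^c .
$$

Then $\beta^c=\phi^c/(1-\kappa^c)$ and

$$
v_c|1-\kappa^c|^2=v|1-\kappa|^2+c|1-\xi|^2 . \tag{8}
$$

**Theorem 1.** *Let $\pi<1$.*

*(a) Suppose that $\kappa$ and $\xi$ are friendly. Then for every $\pi_Y\in(\pi,1]$ the parameters $\nu_Y=\varrho\nu$, $\phi_Y=\phi^c$, $\kappa_Y=\kappa^c$ and $\psi_Y$ from (7) are non-negative and define an equivalent model. It satisfies $\phi_Y+\kappa_Y=\xi$ and so has the same order as $\{X_t\}$.*

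*(b) If $\kappa=0$, the following are equivalent:*

1. *$\phi$ is friendly;*
2. *for every $\pi_Y\in(\pi,1]$ there is an equivalent model with $\phi_Y+\kappa_Y=\phi$;*
3. *such a model exists along some sequence $\pi_Y\downarrow\pi$ with $\pi_Y>\pi$.*

*If the order $p$ is finite, "with $\phi_Y+\kappa_Y=\phi$" may be replaced by "of order at most $p$".*

*(c) If $\kappa=0$ and the order is finite, no equivalent model of any order exists at any $\pi_Y<\pi$.*

The proof is in Appendix B. The order-one case of (a) is the result of Bracher and Held. For finitely many friendly weights, (a) and (c) show that the attainable reporting probabilities are exactly $[\pi,1]$.

Applying (a) to (1) or to (2) gives the following.

**Corollary.** *An equivalent model exists at every $\pi_Y\in(\pi,1]$ in each of these cases:*

1. *the model has order at most two;*
2. *the serial interval distribution is non-increasing;*
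3. *the serial interval distribution $w$ is arbitrary and $R\le R^*=\inf_d\, w_d/\sum_jw_jw_{j+d}$, where the infimum is over the lags with positive denominator.*

For instance, $w=(\frac14,\frac12,\frac14)$ has $R^*=1$, so there is no restriction on $R$. For $w=(0.1,0.6,0.3)$ we get $R^*=5/12$. By Theorem 1(b) this is the exact threshold for preserving the order.

**Example.** Existence can fail altogether at order three. Let $\kappa=0$ and $\phi=\phi_1z+\phi_3z^3$ with $\phi_1,\phi_3>0$. Then (6) gives

$$
\beta^c_5=-\phi_1\phi_3^2\,c/v+O(c^2).
$$

By Proposition 1, no equivalent model of any order exists when $\pi_Y$ is slightly above $\pi$, however small $R$ is.

### 2.5 Time-varying reporting probabilities

Now suppose that the stationary process $\{X_t\}$ is reported with probabilities $\pi_t$ at times $t=1,2,\dots$. A *time-varying EE model* has the form

$$
Y_t\mid Y_1,\dots,Y_{t-1}\sim\text{NegBin}\Big(\nu_{Y,t}+\sum_{s<t}\beta_{Y,t,s}Y_s,\ \psi_{Y,t}\Big),
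$$

with arbitrary $\nu_{Y,t}>0$, $\beta_{Y,t,s}\ge0$ and $\psi_{Y,t}\ge0$. It is equivalent at $(\pi_{Y,t})$ if its thinning has the same means and covariances as $(\tilde X_t)_{t\ge1}$.

**Theorem 2.** *If $\beta$ is friendly, an equivalent time-varying EE model exists for all sequences $0<\pi_t\le\pi_{Y,t}\le1$. The converse holds whenever $\beta_d^{1/d}\to0$, and in particular for all serial intervals with finite support.*

The proof in Appendix C shows that, for such weights, underreporting in a single period can already prevent equivalence if $\beta$ is not friendly.

### 2.6 Constant reporting and unrestricted order

Theorems 1 and 2 give the same finite list of inequalities for a serial interval with finite support. One might hope for a similar list when reporting is constant and the equivalent model may have any order. No such list exists.

Let $\mathcal C$ be the set of $(\phi_1,\phi_2,\phi_3)$ for which the model with these weights and $\kappa=0$ has an equivalent model for all $0<\pi<\pi_Y\le1$. By Proposition 1 this means $\beta^c\ge0$ for all $c>0$, a property that does not depend on $\nu$ or $\psi$.

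**Theorem 3.** *The set $\mathcal C$ contains sequences that are not friendly. It is not semialgebraic, that is, it cannot be described by a finite Boolean combination of polynomial inequalities.*

Appendix D determines $\mathcal C$ exactly in a region where infinitely many inequalities are needed.

### 2.7 Strong underreporting and temporal aggregation

Let $X_t^*=X_{L(t-1)+1}+\dots+X_{Lt}$ be the process aggregated over $L\ge1$ steps. Thinning commutes with aggregation, and equivalent models for $\{X_t^*\}$ are defined as before.

**Theorem 4.** *Let $\{X_t\}$ have finite order. If $L>1$, assume also that the lags with $\beta_d>0$ have greatest common divisor one. Then there is a $\varrho_0>0$ such that $\{X_t^*\}$ has an equivalent model whenever $\pi/\pi_Y\le\varrho_0$.*

In the example of Section 2.4 with small $\pi$, the attainable values of $\pi_Y$ therefore include $\pi$ and $1$ but do not form an interval.

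For order one there is a sharp threshold. The related aggregation formulas for weak GARCH processes are due to Drost and Nijman (1993).

**Proposition 2.** *Consider models of order one with fixed $\kappa_1\in[0,1)$, and let $L\ge2$. The process $\{X_t^*\}$ has an equivalent model for all admissible $\nu,\phi_1,\psi$ and all $\pi_Y\ge\pi$ if and only if*

$$
(L^2-1)(1-\kappa_1)^2\le6\kappa_1 .
$$

*The equivalent model then has order one.*

For $L=2$ this is the bound $\kappa_1\ge2-\sqrt3$ of Bracher and Held. For a daily model and weekly data it reads $\kappa_1\ge(17-\sqrt{33})/16$, a mean serial interval of at least about 3.4 days. Both results are proved in Appendix E.

### 2.8 Multivariate models

Let $X_t$ be a stationary vector of regional counts with finite variances. Given the past, its components are independent and negative binomial with mean vector

$$
\lambda_t=\nu+\Phi X_{t-1}+K\lambda_{t-1}.
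$$

Here $\nu$ is positive, the matrices $\Phi$ and $K$ are non-negative, and $\Phi+K$ has spectral radius below one. Regions are thinned independently with probabilities $\pi_i$. An equivalent model must again be stationary with conditionally independent components, but its conditional mean may be an affine function of the entire past.

**Theorem 5.** *Suppose that $\Phi_{ii}>0$ and $\pi_i<\pi_{Y,i}\le1$ for every region $i$. An equivalent model exists if and only if $\Phi$ and $K$ are diagonal.*

Missed cases in one region produce prediction errors in every region it infects. These errors are correlated, which conditional independence does not allow. The proof is in Appendix F.

## 3 Inference

### 3.1 Biases from ignoring underreporting

A fit that assumes reporting probability $\pi_Y$ and reproduces the first two moments has the parameters in Proposition 1. The directions of bias that Bracher and Held found for geometric serial intervals extend as follows (Appendix G).

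**Proposition 3.** *On the set of $\pi_Y\ge\pi$ at which an equivalent model exists, its reproductive number is strictly decreasing and its overdispersion is strictly increasing in $\pi_Y$. If $\sum_dd\beta_d<\infty$, its mean serial interval is strictly increasing on every interval contained in this set.*

### 3.2 Marginal moment matching

Under Theorem 1(a), the approximate likelihood of Bracher and Held can be formed for any finite order $p$. One sets $\pi_Y=1$ and factorises the right-hand side of (8), taking for $1-\kappa^c$ the polynomial with constant term one and no zeros in the closed unit disc. Then $\phi^c=\xi-\kappa^c$, $\nu_Y=\pi\nu$ and (7) define a fully observed INGARCH($p,p$) model. Its conditional means are positive for any data and non-negative starting values, so its likelihood can always be evaluated.

## 4 Discussion

Second-order equivalence extends to all non-increasing serial interval distributions and to many with a later peak. For finitely many transmission weights, friendliness decides exactly whether the order can be preserved and whether time-varying reporting can be matched. Theorems 3 and 5 mark limits of the approach.

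Some questions are not settled here. For $\kappa\ne0$ we have shown only that the hypothesis of Theorem 1(a) is sufficient, and the converse in Theorem 2 uses a tail assumption. The latent parameters were held constant over time. Finally, our results concern the existence of a matching model and do not bound the error of the resulting likelihood approximation.

## Appendix A: Proof of Proposition 1

Suppose an equivalent model exists. By (4) and the uniqueness of (5), it has weights $\beta^c$ and innovation variance $v_Y=\varrho^2v_c$. In particular $\beta^c\ge0$. Formula (7) follows from

$$
v_Y=\mu_Y+\psi_YE\lambda_{Y,t}^2,\qquad E\lambda_{Y,t}^2=EY_t^2-v_Y,\qquad \mu_Y=\varrho^2(\mu+c).
$$

Conversely, let $\beta^c\ge0$. Write $1/(1-\beta^c)=\sum_{k\ge0}u_kz^k$ and $H=\sum_{k\ge1}u_k^2$. By (6), $v_c\ge v+c\ge\mu+c$. By (5), $\sigma^2+c=v_c(1+H)$. So (7) defines a number $\psi_Y\ge0$, and $v_Y=\varrho^2v_c$ solves

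$$
v_Y=\mu_Y+\psi_Y(\mu_Y^2+Hv_Y),\qquad \mu_Y=\varrho\mu. \tag{9}
$$

This forces $\psi_YH<1$, so the solution of (9) is unique.

We construct the process by the usual monotone coupling. Take independent unit-rate Poisson processes $N_t$ and independent gamma variables $G_t$ with mean one and variance $\psi_Y$ (with $G_t=1$ if $\psi_Y=0$). Put $Y^{(n)}_t=0$ for $t<-n$, and for $t\ge-n$ put

$$
Y_t^{(n)}=N_t(G_t\lambda_t^{(n)}),\qquad \lambda_t^{(n)}=\mu_Y\{1-\beta^c(1)\}+\sum_d\beta_d^cY^{(n)}_{t-d}.
$$

These variables increase with $n$, and their means are at most $\mu_Y$. Their innovations satisfy $\lambda^{(n)}_t-E\lambda^{(n)}_t=\sum_{k\ge1}u_k\epsilon^{(n)}_{t-k}$. Induction on $t$ and (9) therefore give $\operatorname{Var}\epsilon_t^{(n)}\le v_Y$.

The limit $Y_t$ is thus square integrable, and it is stationary by construction. It satisfies the same recursion, because $N_t$ almost surely has no jump at the independent point $G_t\lim_n\lambda^{(n)}_t$. Its mean is $\mu_Y$, and its innovation variance solves (9) and so equals $v_Y$. Hence (4) holds. ∎

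The proof used only three properties of the count process $\{X_t\}$: $f\in\mathcal W$, $f$ is positive on the circle, and the linear prediction error variance $v_0$ is at least $\mu$.

## Appendix B: Proof of Theorem 1

**Lemma 1.** *If $\phi^{c_0}\ge0$ and $\kappa^c\ge0$ for all $c\in[c_0,c_1]$, then $\phi^c\ge0$ and $\beta^c\ge0$ on this interval.*

*Proof.* By (6) and (3),

$$
v_c\,\partial_c\phi^c=v_c\,\partial_c(1-\kappa^c)=-(1-\kappa^c)\,m(\beta^c)=-\phi^c+(1-\kappa^c)\big[|\beta^c|^2\big]_+ .
$$

The last term contains only positive powers, so it is unchanged by $[\cdot]_+$. Substitute $[|\beta^c|^2]_+=|\beta^c|^2-[|\beta^c|^2]_{\le0}$ and use $(1-\kappa^c)\beta^c=\phi^c$. This gives $v_c\,\partial_c\phi^c=-\phi^c+\mathcal N_c(\phi^c)$, where

$$
\mathcal N_c(a)=\Big[\frac{a\bar a}{1-\bar\kappa^c}\Big]_++\bigg[\kappa^c\Big[\frac{|a|^2}{|1-\kappa^c|^2}\Big]_{\le0}\bigg]_+ .
$$

Regard $\kappa^c$ and $v_c$ as given continuous functions of $c$. The map $\mathcal N_c$ is quadratic and locally Lipschitz on $\mathcal W$, uniformly in $c\in[c_0,c_1]$. It preserves non-negativity, since $1/(1-\kappa^c)\ge0$. With $e(s,c)=\exp(-\int_s^c dr/v_r)$, the function $c\mapsto\phi^c$ is the unique solution of

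$$
a(c)=e(c_0,c)\,\phi^{c_0}+\int_{c_0}^c e(s,c)\,\mathcal N_s(a(s))\,\frac{ds}{v_s}.
$$

The Picard iterates started from $\phi^{c_0}$ are non-negative, so $\phi^c\ge0$ on a right neighbourhood of $c_0$. Non-negativity is a closed condition, and the argument can be restarted at any point where it holds. It therefore extends to $c_1$. Finally, $\beta^c=\phi^c/(1-\kappa^c)\ge0$. ∎

**Part (a).** Let $P$ be the right-hand side of (8). By (3) and friendliness, all its non-constant coefficients are non-positive. As $P(1)>0$, we can write $P=P_0(1-q\,Ez^{S_1})$, where $P_0>0$, $0\le q<1$ and $(S_n)$ is a symmetric random walk on $\mathbb Z$. Hence

$$
\log(1-\kappa^c)=[\log P]_+=-\sum_{n\ge1}\frac{q^n}{n}E(z^{S_n};S_n>0).
$$

The Spitzer–Baxter identity (Feller, 1971, Section XVIII.3) states that the exponential of the right-hand side equals $1-E(q^\tau z^{S_\tau};\tau<\infty)$, where $\tau=\inf\{n:S_n>0\}$. Thus $\kappa^c\ge0$ for all $c\ge0$.

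Lemma 1 with $c_0=0$ gives $\phi^c\ge0$ and $\beta^c\ge0$. The model from Proposition 1 then satisfies (1) with coefficients $\phi^c$ and $\kappa^c$ and intercept $\varrho\mu\{1-\xi(1)\}=\varrho\nu$.

**Part (b).** Part (a) gives 1 ⇒ 2, and 2 ⇒ 3 is trivial. An equivalent model with $\phi_Y+\kappa_Y=\phi$ has weights $\beta^c$, so $\kappa_Y=\kappa^c$. By (6), $\kappa^c=c\,m(\phi)/v+O(c^2)$. Non-negativity along a sequence $c\downarrow0$ therefore implies $m(\phi)\ge0$, which proves 3 ⇒ 1.

Now let the order $p$ be finite and $c\ne0$, and put $B=1-\kappa^c$. Equation (8) reads

$$
v_cB(z)B(1/z)=v+c\,g(z),\qquad g(z)=\{1-\phi(z)\}\{1-\phi(1/z)\}. \tag{10}
$$

The series $1/\bar B$ has no positive powers and has constant term one. Multiplying (10) by it shows that $B$ is a polynomial of degree exactly $p$. Thus (10) holds for all $z\ne0$, and $B$ has no zero in common with $1-\phi$.

An equivalent model of order at most $p$ satisfies $(1-\xi_Y)B=(1-\phi)(1-\kappa_Y)$. So $1-\phi$ divides $1-\xi_Y$, and comparing degrees and constant terms gives $\xi_Y=\phi$.

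**Part (c).** Suppose an equivalent model exists with $c<0$. By (4), $f+c$ is positive on the circle, so (10) applies and $\beta^c=1-(1-\phi)/B\ge0$. This rational function has a pole, and it has none in the closed unit disc. By Pringsheim's theorem it has a real pole $x>1$. Then (10) gives $g(x)=v/|c|$, while $f(1)+c>0$ gives $g(1)<v/|c|$.

On the other hand, $g(x)\le g(1)$. This is clear if $\phi(x)\ge1$. Otherwise it follows from $\phi(x)+\phi(1/x)\ge2\phi(1)$ and the inequality of arithmetic and geometric means. This is a contradiction. ∎

## Appendix C: Proof of Theorem 2

Put $\varrho_t=\pi_t/\pi_{Y,t}$ and $c_t=\mu(1/\varrho_t-1)$. As in (4), equivalence means that $(Y_t/\varrho_t)$ has the first two moments of $Z_t=X_t+W_t$. Here the $W_t$ are centred, have variances $c_t$, and are uncorrelated with each other and with $\{X_t\}$.

**Sufficiency.** By (3), $f$ is a positive multiple of $\sum_{n\ge0}(q\,Ez^{S_1})^n$ for a symmetric random walk and some $q<1$. So $\gamma_{i-j}$ is proportional to the expected number of visits from $i$ to $j$ of a walk that survives each step with probability $q$.

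Observe this walk only while it is in $\{1,\dots,t\}$. This gives a Markov chain whose transition matrix $M$ has row sums at most $q$. The covariance matrix $\Gamma$ of $(X_1,\dots,X_t)$ is then proportional to $(I-M)^{-1}$. Hence $Q=\Gamma^{-1}$ has non-positive off-diagonal entries and $Q\mathbf 1>0$.

Let $C=\operatorname{diag}(c_1,\dots,c_t)$, at first with positive diagonal. A positive definite matrix with non-positive off-diagonal entries has a non-negative inverse. This applies to $Q+C^{-1}$. We have

$$
J:=(\Gamma+C)^{-1}=C^{-1}-C^{-1}(Q+C^{-1})^{-1}C^{-1},\qquad (I+QC)^{-1}=C^{-1}(Q+C^{-1})^{-1}.
$$

So $J$ has non-positive off-diagonal entries and $(I+QC)^{-1}$ is non-negative. Both facts extend by continuity to $c_s\ge0$. An invertible matrix has no zero row, so $J\mathbf 1=(I+QC)^{-1}Q\mathbf 1>0$.

The coefficients in the linear regression of $Z_t$ on $Z_1,\dots,Z_{t-1}$ are $b_{ts}=-J_{ts}/J_{tt}$. They are thus non-negative with sum below one. The residual variance $r_t$ satisfies $v+c_t\le r_t\le\sigma^2+c_t$, since $\epsilon_t+W_t$ is uncorrelated with $\lambda_t$ and with the regressors. Define

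$$
\nu_{Y,t}=\varrho_t\mu\Big(1-\sum_{s<t}b_{ts}\Big),\qquad 
\beta_{Y,t,s}=\frac{\varrho_t}{\varrho_s}\,b_{ts},\qquad
\psi_{Y,t}=\frac{r_t-c_t-\mu}{\mu^2+\sigma^2+c_t-r_t}.
$$

These parameters are admissible. If the moments agree up to time $t-1$, the first two formulas match the mean at time $t$ and all covariances with earlier times. The third matches the variance. Induction completes this direction.

**Necessity.** Suppose $m_k(\beta)<0$. Take $\pi_{Y,t}=1$ for all $t$, $\pi_s=1/2$ at one time $s$, and $\pi_t=1$ otherwise. Only $W=W_s$ is then non-zero, and its variance is $\mu$. In an equivalent model the conditional mean is the best linear predictor. It therefore suffices to find a negative regression coefficient for $\{Z_t\}$. We centre all variables.

First regress $Z_{s+d}$ on its infinite past. The variables $e_t=Z_t-\sum_j\beta_jZ_{t-j}$ with $t<s+d$ span the same space as that past. We have $e_t=\epsilon_t$ for $t<s$, $e_s=\epsilon_s+W$ and $e_{s+j}=\epsilon_{s+j}-\beta_jW$. The projection of $W$ on this space is

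$$
\hat W=\theta_d\Big(e_s-\sum_{j=1}^{d-1}\beta_je_{s+j}\Big),\qquad 
\theta_d=\frac{\mu}{v+\mu(1+\sum_{j<d}\beta_j^2)}\ge\frac{\mu}{v+2\mu}.
$$

The projection of $Z_{s+d}$ is $\sum_j\beta_jZ_{s+d-j}-\beta_d\hat W$. Its coefficient on $Z_{s-k}$ equals

$$
\beta_{d+k}+\theta_d\beta_d\Big(\beta_k-\sum_{j=1}^{d-1}\beta_j\beta_{j+k}\Big). \tag{11}
$$

If $\beta$ has a last non-zero lag $p$, then (11) with $d=p$ equals $\theta_p\beta_pm_k(\beta)<0$. Otherwise there is a sequence $d\to\infty$ with $\beta_d>0$ and $\beta_{d+k}/\beta_d\to0$. If there were none, $\beta$ would be bounded below by a geometric sequence along an arithmetic progression, contrary to $\beta_d^{1/d}\to0$. The bracket in (11) tends to $m_k(\beta)$, so (11) is again negative for some $d$.

Fix this $d$. The covariance operator of $\{Z_t\}$ is bounded below by $\min f>0$, so convergence of projections implies convergence of their coefficients. By stationarity of $\{X_t\}$, the coefficient on $Z_{s-k}$ in the regression on $Z_1,\dots,Z_{s+d-1}$ thus tends to (11) as $s\to\infty$. It is negative for large $s$. ∎

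## Appendix D: Proof of Theorem 3

Write $(\phi_1,\phi_2,\phi_3)=\frac12(b,a,1)$. Then $m(\phi)=\frac12(b',a',1)$ with

$$
a'=a-b/2,\qquad b'=b-a(1+b)/2 .
$$

We work in the region

$$
0<a<a_0,\qquad -a^{3/2}\le b'<0, \tag{12}
$$

where $a_0$ is sufficiently small. There $\phi$ is not friendly, $b=a/2+O(a^{3/2})$ and $a'=3a/4+O(a^{3/2})$. All $O$ and $o$ terms refer to $a\to0$ and are uniform in $b$ and $c$.

**Lemma 2.** *In the region (12), $\phi\in\mathcal C$ if and only if*

$$
F(n):=b+n(aa'+b')+\tbinom n2a'^2\ge0\quad\text{for all integers } n\ge0 .
$$

*Proof.* **Step 1: reduction.** By (10), $\kappa^c$ is a cubic with $m(\kappa^c)=(c/v_c)\,m(\phi)$. Put $w=c/(2v_c)\in(0,\frac12)$ and write the coefficients of $\kappa^c$ as $w(-y,\zeta,1)$. Then

$$
\zeta=a'-wy,\qquad y=-b'-w\zeta(1-y),\qquad \phi^c=\big(\tfrac b2+wy,\ \tfrac a2-w\zeta,\ \tfrac12-w\big). \tag{13}
$$

As $c\downarrow0$ we have $w\to0$ and $(y,\zeta)\to(-b',a')$. If $|y|\le a$, the first equation gives $a/5\le\zeta\le4a/3$, and the second then gives $|y|<a$. By continuity these bounds hold for all $c$.

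Whenever $y\ge0$, (13) shows $\phi^c\ge0$. Whenever $y\le0$, we have $\kappa^c\ge0$. A maximal interval of values of $c$ with $y\le0$ begins at a point with $y=0$, so Lemma 1 gives $\beta^c\ge0$ on it.

It remains to consider $y>0$. Here (13) gives $y\le a^{3/2}$, $w=O(a^{1/2})$, $\zeta\le a'$ and $\zeta=a'+O(wa^{3/2})$. Write

$$
(\beta^c_{3n+1},\beta^c_{3n+2},\beta^c_{3n+3})=(\tfrac12-w)\,w^n\,(P_n,Q_n,S_n).
$$

The identity $\beta^c=\phi^c+\kappa^c\beta^c$ becomes

$$
\begin{aligned}
P_{n+1}&=P_n+\zeta Q_n-yS_n,\\
Q_{n+1}&=Q_n+\zeta S_n-wyP_{n+1},\\
S_{n+1}&=S_n+w\zeta P_{n+1}-wyQ_{n+1},
\end{aligned} \tag{14}
$$

with initial values

$$
P_0=\frac{b/2+wy}{1/2-w},\qquad Q_0=a+\frac{w(a-\zeta)}{1/2-w}-wyP_0,\qquad S_0=1+w\zeta P_0-wyQ_0 .
$$

Since $a-\zeta\ge b/2$, we have $b\le P_0\le a$, $a\le Q_0\le2a$ and $S_0=1+O(wa^2)$.

For fixed $n$ and $c\downarrow0$, (14) gives $(P_n,Q_n,S_n)\to(F(n),a+na',1)$. This proves necessity. From now on assume $F(n)\ge0$ for all $n$.

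**Step 2: positivity up to $N=\lceil2a^{-1/2}\rceil$.** Consider the bounds $|P_n|\le20a$, $|Q_n|\le5a^{1/2}$ and $|S_n|\le2$. While they hold, the three increments in (14) are at most $7a^{3/2}$, $2a+o(a)$ and $O(wa^2)$ in absolute value. By induction the bounds hold for all $n\le N$, and in fact $S_n=1+O(wa^{3/2})$. In particular $S_n>0$, and $Q_n$ is increasing and hence positive.

Put $D_n=\zeta Q_n-yS_n=P_{n+1}-P_n$. By (13),

$$
D_0\ge aa'+b'+w\zeta(1-y)-O(wa^{5/2})\ge aa'+b'+wa/2 .
$$

For $n<N$, (14) gives

$$
D_{n+1}-D_n=\zeta^2S_n-2wy\zeta P_{n+1}+wy^2Q_{n+1}=a'^2+O(wa^{5/2}).
$$

The accumulated error is $O(wa^2)$, which is smaller than $wa/2$. So for $n\le N$,

$$
D_n\ge aa'+b'+na'^2=F(n+1)-F(n).
$$

Hence $P_n\ge F(n)\ge0$ for $n\le N$. Moreover $D_N\ge a^{3/2}\{-1+\frac98+o(1)\}>0$.

**Step 3: positivity after $N$.** Rescale to $(P,Q,S)=(w^{2/3}P_n,\,w^{1/3}Q_n,\,S_n)$. Put $h=w^{1/3}\zeta$ and $\eta=w^{1/3}y/\zeta$, both of which are $o(1)$. One step of (14) now reads

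$$
P^+=P+h(Q-\eta S),\qquad Q^+=Q+h(S-\eta P^+),\qquad S^+=S+h(P^+-\eta Q^+).
$$

Consider the cone on which $S>0$ and the four quantities

$$
P,\qquad \ell_1=3S-P,\qquad \ell_2=S+2P-Q,\qquad \ell_3=Q-\eta S
$$

are non-negative. By Step 2 the state at $n=N$ lies in this cone, where $\ell_3>0$ follows from $D_N>0$.

In the cone we have $0\le P\le3S$ and $0\le Q\le7S$. The increment of $(P,Q,S)$ is therefore $h\{(Q,S,P)+o(1)S\}$. It follows that $S^+>0$ and $P^+=P+h\ell_3\ge0$, and that

$$
\begin{aligned}
\ell_1^+&=(1-h)\ell_1+h\{2S+\ell_2+o(1)S\}\ge0,\\
\ell_2^+&=(1-2h)\ell_2+h\{S+5P+o(1)S\}\ge0,\\
\ell_3^+&=\ell_3+h\{S+o(1)S\}\ge0 .
\end{aligned}
$$

The cone is invariant, so all remaining coefficients of $\beta^c$ are non-negative. ∎

To prove the theorem, complete the square:

$$
F(n)=\tfrac12a'^2\{(n-n_*)^2-\Delta\},\qquad n_*=\frac12-\frac{aa'+b'}{a'^2},\qquad \Delta=n_*^2-\frac{2b}{a'^2}.
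$$

Let $\mathcal S$ be the semialgebraic subset of (12) on which $\Delta=1/16$. At $b'=-a^{3/2}$ we have $\Delta\sim(256/81-16/9)/a$, while at $b'=0$ we have $\Delta\sim-16/(9a)$. So $\mathcal S$ contains a point for every small $a$.

Along these points $n_*^2\to\infty$ as $a\to0$, and $n_*$ is bounded below on (12). Thus $n_*(\mathcal S)$ is unbounded above. By the Tarski–Seidenberg theorem (Bochnak et al., 1998), the image of a semialgebraic set under a real rational function is a finite union of points and intervals. Hence $n_*(\mathcal S)$ contains a half-line.

By Lemma 2, a point of $\mathcal S$ with $n_*>0$ lies in $\mathcal C$ exactly when $n_*$ is at distance at least $1/4$ from the integers. So $\mathcal C$ contains points of (12), which are not friendly. Furthermore $n_*(\mathcal S\cap\mathcal C)$ has infinitely many components, so $\mathcal C$ is not semialgebraic. ∎

## Appendix E: Proofs for Section 2.7

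The aggregated process has mean $L\mu$ and autocovariances

$$
\gamma_k^*=\sum_{|i|<L}(L-|i|)\gamma_{kL+i}. \tag{15}
$$

Their generating function $f^*$ lies in $\mathcal W$ and is at least $L\min f$ on the circle. Even when predicting $X_t^*$ from all unaggregated counts before its block, the error contains $L$ innovations, each with coefficient at least one. The linear prediction error variance is therefore at least $Lv\ge L\mu$. So Proposition 1 applies to $\{X_t^*\}$.

**Proof of Theorem 4.** If $L=1$ and the lags have greatest common divisor $g>1$, then $f$ and $\beta^c$ are series in $z^g$, and we can use $z^g$ as the variable. So assume the divisor is one.

There is a unique $x>1$ within the radius of convergence of $\beta=\phi/(1-\kappa)$ with $\beta(x)=1$. It is a simple zero of $1-\beta$. By aperiodicity it is the only zero in $|z|\le x$. The coefficients of $1/(1-\beta)$ therefore satisfy $u_k=A'x^{-k}+O(y^{-k})$ for some $A'>0$ and $y>x$. As $\gamma_k=v\sum_ju_ju_{j+k}$ and $u_j\ge0$, there is an $A>0$ with

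$$
\gamma_k>0\ \text{ for all }k,\qquad \gamma_k=Ax^{-|k|}+O(y^{-|k|}). \tag{16}
$$

By (15), the $\gamma^*_k$ have the same properties with $x^L$ and $y^L$ in place of $x$ and $y$. Since $c\to\infty$ as $\pi/\pi_Y\to0$, it suffices to show that (16) implies $\beta^c\ge0$ for large $c$.

Put $\varepsilon=1/c$ and $T_x(z)=(1-z/x)\{1-1/(xz)\}$. The function $h=T_xf$ is analytic in $1/y<|z|<y$, with $h(z)=h(1/z)$ and $h(x)=A(1-x^{-2})$. Fix $x<y_2<y_1<y$.

For small $\varepsilon$, Rouché's theorem shows that $T_x+\varepsilon h$ has exactly two zeros in $1/y_1\le|z|\le y_1$. By the implicit function theorem they are real and equal to $x_\varepsilon^{\pm1}$, where $x_\varepsilon/x=1+A\varepsilon+O(\varepsilon^2)$. The quotient $G=(T_x+\varepsilon h)/T_{x_\varepsilon}$ is analytic on this annulus. It equals $1+O(\varepsilon)$ on the boundary, and hence throughout.

From $1+\varepsilon f=G\,T_{x_\varepsilon}/T_x$ and (5) we get

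$$
1-\beta^c(z)=\frac{1-z/x}{1-z/x_\varepsilon}\exp\{-[\log G]_+(z)\}.
$$

The exponential factor is analytic and equal to $1+O(\varepsilon)$ on $|z|\le y_2$. In particular $\beta^c=O(\varepsilon)$ on $|z|=y_2$. Moving the contour in Cauchy's formula to this circle gives

$$
\beta_k^c=\{A\varepsilon+O(\varepsilon^2)\}\,x_\varepsilon^{-k}+O(\varepsilon y_2^{-k}),
$$

uniformly in $k\ge1$. This is positive for all small $\varepsilon$ and all $k\ge k_0$, with $k_0$ independent of $\varepsilon$. For the finitely many $k<k_0$, (5) gives $\beta^c_k=\varepsilon\gamma_k+O(\varepsilon^2)$, which is also positive for small $\varepsilon$. ∎

**Proof of Proposition 2.** Here $\kappa$ and $\xi$ denote the scalars $\kappa_1$ and $\xi_1$. We have $\gamma_k=a\xi^{|k|}+b\,1_{k=0}$, where

$$
b=\frac{v\kappa}{\xi},\qquad a=\frac{v(\xi-\kappa)(1-\kappa\xi)}{\xi(1-\xi^2)}>0 .
$$

By (15), $\gamma_k^*=a^*\xi^{L|k|}+b^*1_{k=0}$ with $a^*>0$ and

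$$
b^*=Lb-a\sum_{i=1}^{L-1}(L-i)(\xi^{-i}-\xi^i).
$$

Thus $f^*+c=v'|1-\theta z|^2/|1-\xi^Lz|^2$ for some $v'>0$ and $|\theta|<1$, where $v'\theta=(b^*+c)\xi^L$. Evaluating the numerator at $z=\xi^{-L}$ and using $a^*>0$ gives $\theta<\xi^L$. The weights in (5) are $(\xi^L-\theta)\theta^{d-1}$. They are non-negative for all $c\ge0$ exactly when $b^*\ge0$, and they then define a model of order one.

For $\kappa=0$ we have $b^*<0$. For $\kappa>0$ put $\xi=e^{-x}$, $u=\cosh x-1$ and $U=(1-\kappa)^2/(2\kappa)$. As $\phi_1$ varies, $u$ runs through $(0,U)$, and $a=b(U-u)/\sinh x$. The sum in $b^*$ equals $(\sinh Lx-L\sinh x)/u$. Therefore

$$
b^*=\frac{LbU}{u}\Big\{1-\Big(1-\frac uU\Big)\Pi(u)\Big\},\qquad \Pi(u)=\frac{\sinh Lx}{L\sinh x}=1+\frac{L^2-1}{3}u+O(u^2).
$$

Letting $u\to0$ shows that $(L^2-1)/3\le1/U$ is necessary.

Conversely, $L\Pi$ is a Chebyshev polynomial of the second kind in $1+u$, so its zeros in $u$ are real and negative. Applying $1+s\le e^s$ to each linear factor gives

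$$
(1-u/U)\,\Pi(u)\le\exp\big[u\{(L^2-1)/3-1/U\}\big].
$$

So the condition is also sufficient, and it is the stated inequality. ∎

## Appendix F: Proof of Theorem 5

If $\Phi$ and $K$ are diagonal, the components are mutually uncorrelated models of order one. Independent equivalent models from Theorem 1 then have the required moments.

Conversely, suppose an equivalent model exists. After rescaling its components, it has the first two moments of $Z_t=X_t+W_t$. Here $W_t$ is white noise, uncorrelated with $\{X_t\}$, with a diagonal covariance matrix whose entries $c_j$ are positive.

Let $\delta_t$ be the residual of $\lambda_t$ after linear regression on $\mathbf Z_{<t}$, and let $V$ be its covariance matrix. The linear innovation of $Z_t$ is $e_t=\delta_t+\epsilon_t+W_t$, a sum of uncorrelated terms. The covariance matrix of $\epsilon_t$ is diagonal, with entries $v_j>0$. Conditional independence in the equivalent model makes the covariance matrix of $e_t$ diagonal. So $V$ is diagonal.

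Let $x_j$ and $l_j$ be the residuals of $\delta_{jt}+\epsilon_{jt}$ and $\delta_{jt}$ after regression on $e_t$. The pairs $(x_j,l_j)$ are uncorrelated across regions. With $s_j=V_{jj}+v_j+c_j$,

$$
\operatorname{Var}x_j=\frac{(V_{jj}+v_j)c_j}{s_j}>0,\qquad \operatorname{Cov}(x_j,l_j)=\frac{V_{jj}c_j}{s_j}\ge0 .
$$

Since $\delta_{t+1}=\Phi x+Kl$, stationarity gives

$$
V_{ik}=\sum_j\big\{\Phi_{ij}\Phi_{kj}\operatorname{Var}x_j+(\Phi_{ij}K_{kj}+K_{ij}\Phi_{kj})\operatorname{Cov}(x_j,l_j)+K_{ij}K_{kj}\operatorname{Var}l_j\big\}.
$$

All terms are non-negative. Hence $V_{kk}\ge\Phi_{kk}^2\operatorname{Var}x_k>0$, and so $\operatorname{Cov}(x_k,l_k)>0$. For $i\ne k$ we obtain

$$
0=V_{ik}\ge\Phi_{kk}\{\Phi_{ik}\operatorname{Var}x_k+K_{ik}\operatorname{Cov}(x_k,l_k)\},
$$

which forces $\Phi_{ik}=K_{ik}=0$. ∎

## Appendix G: Proof of Proposition 3

By (5), $\{1-\beta^c(1)\}^2$ is the geometric mean over the unit circle of $(f+c)/\{f(1)+c\}$. As $f\le f(1)$ on the circle and $f$ is not constant, this mean is strictly increasing in $c$. So the reproductive number is strictly decreasing.

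Since $f$ is not constant, $\beta^c\ne0$. By (6), $v_c-c$ is strictly increasing, and by (7) so is $\psi_Y$.

If $\sum_dd\beta_d<\infty$, the construction in Section 2.3 can be carried out in the algebra with norm $\sum_k(1+|k|)|a_k|$, where the Wiener–Lévy theorem also holds. We may therefore differentiate (6) at $z=1$. Write $R=\beta^c(1)$, $M=\sum_dd\beta_d^c$ and $m=m(\beta^c)$. Then

$$
v_cR^2\,\partial_c(M/R)=M\,m(1)-R(1-R)\,m'(1).
$$

Where $\beta^c\ge0$, (3) gives $m(1)\ge R-R^2/2$ and $m'(1)\le M$. The right-hand side is thus at least $MR^2/2>0$. ∎
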